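\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ai}{\operatorname{Ai}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{{|\kern-0.25ex|\kern-0.25ex|#1|\kern-0.25ex|\kern-0.25ex|}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}

\title{On the nonlinear ill-posedness of the triple deck model}
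\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Cauchy problem for the triple deck model near monotonic shear
flows. Dietert and G\'erard-Varet found flows whose linearization has growth
rates proportional to the tangential frequency. We prove that near these flows,
a borderline case excepted, the nonlinear unforced system generically has no
solution: in every Gevrey class of index greater than one, a generic datum does
not generate a Sobolev solution on any time interval. The proof rests on a
Carleman estimate for the linearized system. The same estimate shows that
spectrally stable flows, among them the strictly concave ones, are linearly
well-posed in Sobolev spaces.
\end{abstract}

\section{Introduction}

The triple deck model describes a boundary layer close to separation, where the
tangential scales are too short for the Prandtl equation to apply. In the lower
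deck $\{x\in\R,\ z>0\}$, the velocity $(u,v)$ and the displacement $A=A(t,x)$
obey
\begin{equation}\label{TD}\tag{TD}
\begin{aligned}
\pa_t u+u\pa_xu+v\pa_zu-\pa_z^2u+\pa_x|\pa_x|A&=0,\\
\pa_xu+\pa_zv&=0,\\
u|_{z=0}=v|_{z=0}&=0,\\
\lim_{z\to\infty}\,(u-z)&=A.
\end{aligned}
\end{equation}
A derivation is given in \cite{DGV}. The pressure $|\pa_x|A$ is an unknown, and
its gradient costs two tangential derivatives.

Iyer and Vicol \cite{IV} overcame this loss and solved \eqref{TD} locally in
time for data analytic in $x$. Dietert and G\'erard-Varet \cite{DGV} then
constructed monotonic shear flows, frozen in time, for which the linearized
system has eigenmodes growing like $e^{c|k|t}$ at tangential frequency $k$.
Inviscid instabilities of this kind had been studied formally and numerically,
see \cite{TC}. In the other direction, G\'erard-Varet, Iyer and Maekawa
\cite{GIM} proved that the linearization around a strictly concave flow is
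well-posed in the Gevrey class $3/2$.

The theorem of \cite{DGV} is linear, and its background flow solves \eqref{TD}
only after a force is added. Removing such restrictions is known to be delicate.
For the Prandtl equation, the instability of \cite{GD} excludes a Lipschitz
nonlinear flow \cite{GN}, while non-existence has been obtained for the
linearized equation: in \cite{GN} for steady shear flows, and recently in
\cite{DK} for time-dependent ones and Gevrey~4 data. For the hydrostatic Euler
equation, Han-Kwan and Nguyen \cite{HN} showed that the solution map is not
H\"older continuous. Nonlinear non-existence theorems are available for some
first order systems \cite{Me,LMX}.

\medskip
Can the nonlinear unforced system \eqref{TD} be solved below analytic regularity,
if one gives up uniqueness and continuous dependence, and allows an infinite loss
of derivatives? We show that it cannot. Near an unstable flow of \cite{DGV}
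without neutral modes, a generic Gevrey datum has no solution with twelve
tangential derivatives in $L^2$, however short the time interval. Monotonicity
does not help, in contrast with the Prandtl equation \cite{AWXY,MW}. We also show
that the spectral criterion is sharp at the linear level: without unstable or
neutral modes, the linearized system is well-posed in Sobolev spaces.

\section{Results and strategy of proof}\label{sec:results}

We call \emph{profile} a smooth function $V_s$ on $[0,\infty)$ such that
$V_s(0)=0$, $V_s'>0$, and $V_s'-1$ belongs to the Schwartz class. Primes on
functions of $z$ denote $z$-derivatives. A profile gives a shear solution
$(V(t,z),0)$ in either of two settings.
\begin{itemize}
\item[(A)] The system is \eqref{TD}, the compatibility condition $V_s''(0)=0$
holds, and $V$ solves $\pa_tV=V''$, $V|_{z=0}=0$, $V|_{t=0}=V_s$.
\item[(B)] The force $-V_s''$ is added to the first equation of \eqref{TD}, and
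$V=V_s$.
\end{itemize}
Setting (B) is the one of \cite{DGV,GIM}. We are mainly interested in (A), but
the proofs cover both. We write $u=V+w$, and from now on $A$ denotes
$\lim_{z\to\infty}w$. Then $w|_{z=0}=0$ and
\begin{equation}\label{eq:w}
\cL w=Q(w),\qquad w|_{t=0}=w_0,
\end{equation}
where
\[
\cL w=\pa_tw+V\pa_xw-V'\int_0^z\pa_xw-\pa_z^2w+\pa_x|\pa_x|A,\qquad
Q(w)=-w\,\pa_xw+\pa_zw\int_0^z\pa_xw .
\]
Let $\|f\|_n=\|\jp z^nf\|_{L^2(\R_+)}$, let $L^2_n$ and $H^1_n$ be the
corresponding weighted spaces, and set
\[
|w|_{r,n}=\|\pa_zw\|_{H^r(\R;L^2_n)} .
\]
A \emph{solution on $[0,T]$} is a function $w$ vanishing at $z=0$, with
$|w(t)|_{12,8}\in L^\infty(0,T)$, that satisfies \eqref{eq:w} in the sense of
distributions. No normal derivative of the vorticity is involved, so this notion
imposes no hidden compatibility condition on $w_0$.

The data may be much smoother. Let $Z$ be any Hilbert space that contains
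$C_c^\infty(0,\infty)$ and embeds continuously in
$\{w:\ w(0)=0,\ w'\in L^2_8\}$. It may involve many derivatives and Gaussian
weights. Given a non-decreasing $\varpi:\R_+\to\R_+$, let $X$ be the space of
real $w_0$ such that
\[
\|w_0\|_X^2=\int_\R\jp k^{24}e^{2\varpi(|k|)}\|\hat w_0(k)\|_Z^2\,\dd k<\infty,
\qquad\text{and set}\quad \rho=\liminf_{k\to\infty}\frac{\varpi(k)}k .
\]
Analytic spaces have $\rho>0$. Sobolev spaces and Gevrey spaces of index greater
than one have $\rho=0$. So does the choice $\varpi(k)=k/\log(e+k)$, for which $X$
is contained in all of them.

The relevant spectral quantity is the function
\begin{equation}\label{def:Phi}
\Phi(\mu)=\mu\int_0^\infty\frac{\dd z}{(V_s(z)-\mu)^2},\qquad\Im\mu>0,
\end{equation}
denoted by $\Phi_\infty$ in \cite{DGV}. It extends continuously to
$\{\Im\mu\ge0\}$ and tends to $-1$ at infinity, see \eqref{eq:Phi}. The
hypothesis $n_+-n_-\neq0$ of \cite[Theorem 1]{DGV} means that $\Phi$ has a zero
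in $\{\Im\mu>0\}$ \cite[Proposition 2]{DGV}. Its conclusion is that $\cL w=0$
has, in setting (B), solutions $e^{ik(x-\mu_kt)}w_k(z)$ with
$\liminf_{k\to\infty}\Im\mu_k>0$.

To deduce non-existence, one must rule out that very high frequencies of a
hypothetical solution grow first and cancel the unstable mode through the
nonlinearity. We proceed in three steps.
\begin{enumerate}
\item We freeze time, regard the pressure as a Lagrange multiplier, and prove a
resolvent estimate that holds up to the real axis, wherever $\Phi(\mu)\ne0$.
\item We deduce a Carleman estimate for $\cL$ at frequency $k$, with weight
$e^{-\gamma t}$ and a polynomial loss in $k$. It holds whenever the line
$\Im\mu=\gamma/|k|$ avoids the zeroes of $\Phi$, even if it passes below them.
\item By letting $\gamma$ depend on $k$, we show that a bounded solution with
exponentially small datum stays exponentially small. The nonlinearity is then
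too weak to stop the unstable mode. A localization in $x$ and a category
argument finish the proof.
\end{enumerate}

\begin{thm}[\textbf{Non-existence below analytic regularity}]\label{thm:main}
In setting (A) or (B), assume that $\Phi$ has a zero in $\{\Im\mu>0\}$ and no
real zero.
\begin{itemize}
\item[(i)] If $\rho=0$, the set of $w_0\in X$ for which \eqref{eq:w} has a
solution on $[0,T]$ for some $T>0$ is meagre in $X$.
\item[(ii)] Let $\sigma$ be the largest imaginary part of a zero of $\Phi$, and
let $0<s<\sigma$. There is $T_0=T_0(V,s)>0$ such that, if $\rho/s<T\le T_0$, the
set of $w_0\in X$ for which \eqref{eq:w} has a solution on $[0,T]$ is meagre in
$X$.
\end{itemize}
\end{thm}

Thus data without solution are dense in $X$ when $\rho=0$. By (ii), a generic
analytic datum of small radius $\rho$ has lifespan at most
$(1+o(1))\rho/\sigma$, whatever its amplitude. If the profile may be perturbed
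as well, the spectral hypotheses can be dropped.

\begin{corollary}\label{cor}
Let $\rho=0$, and let $V_s$ be any profile with $V_s''(0)=0$, for instance
$V_s(z)=z$. There are profiles $V_j$ with $V_j''(0)=0$, and $w_j\in X$, such that
\[
V_j'-V_s'\to0\ \text{ in }H^1_n\text{ for every }n,\qquad w_j\to0\ \text{ in }X,
\]
and such that the unforced system \eqref{TD} with datum $V_j+w_j$ has no solution
on any time interval. If $\Phi$ has a zero in $\{\Im\mu>0\}$, one can arrange
that $V_j'-V_s'\to0$ in the Schwartz class.
\end{corollary}

The Carleman estimate also gives a converse to the theorem of \cite{DGV}.

\begin{thm}[\textbf{Linear well-posedness in Sobolev spaces}]\label{thm:lin}
In setting (B), assume that $\Phi$ has no zero in $\{\Im\mu\ge0\}$. There are
$C,\gamma_0>0$ such that, for all $r\ge2$ and all $w_0$ vanishing at $z=0$ with
$|w_0|_{r+4,4}<\infty$, the problem $\cL w=0$, $w|_{z=0}=0$, $w|_{t=0}=w_0$ has
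a unique solution with $|w(t)|_{r,4}$ locally bounded, and
\[
|w(t)|_{r,4}\le Ce^{\gamma_0t}|w_0|_{r+4,4},\qquad t\ge0 .
\]
The hypothesis holds if $V_s(z)=z$, or if $V_s''$ does not vanish on
$(0,\infty)$.
\end{thm}

For smooth concave flows with fast decay, this replaces the Gevrey $3/2$
regularity of \cite{GIM} by a loss of four derivatives. The hypothesis plays the
role that the Penrose condition has for singular Vlasov equations \cite{HR}.

Let us say what is not proved. Neither theorem covers a fixed profile for which
$\Phi$ has a real zero, although this case is removed by an arbitrarily small
smooth perturbation (Section~\ref{sec:examples}). As in \cite{DGV,GIM} we perturb
a shear flow, so our data tend to this flow as $|x|\to\infty$, whereas those of
\cite{IV} tend to $z$. Finally, the category argument sends wave packets to
infinity, and does not produce periodic or compactly supported $w_0$.

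Several tools are borrowed. The unknown $\pa_z(w/V')$ comes from \cite{AWXY,MW}.
Lemma~\ref{lem:res} is a standard enhanced dissipation bound, see e.g.\
\cite{CLWZ}, and the use of Airy-type functions in critical layers is classical
\cite{DR}. Interpolating the nonlinearity against a bounded high norm is in the
spirit of \cite{GS}, and stability under an a priori bound goes back to John
\cite{Jo}. The thin perturbations of Section~\ref{sec:examples} follow an idea of
Lin and Zeng \cite{LZ}.

Step 1 is carried out in Section~\ref{sec:frozen}, and Steps 2 and 3 in
Section~\ref{sec:nonlin}. Corollary~\ref{cor} is proved in
Section~\ref{sec:examples}, and Theorem~\ref{thm:lin} in Appendix~\ref{app}.

\section{The frozen spectral problem}\label{sec:frozen}

\subsection{Reduction}\label{sec:reduction}

Integrals without limits are over $z\in\R_+$, and $\|\cdot\|=\|\cdot\|_4$. In
setting (A), $V'-1$ is the heat evolution on $\R$ of the even extension of
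$V_s'-1$. Since $V_s''(0)=0$, this extension has three bounded, rapidly
decreasing derivatives. So in both settings, uniformly for $t\in[0,1]$, we have
$\inf V'>0$ and
\begin{equation}\label{eq:V}
\sum_{j\le3}|\pa_z^j(V'-1)|+\sum_{j\le2}|\pa_t\pa_z^jV|\le C_N\jp z^{-N}
\quad\text{for all }N,
\end{equation}
and $A_s=\int(V'-1)$ is independent of $t$. We set
\[
h=\frac1{V'},\qquad \varphi=Vh',\qquad P(\zeta)=P_t(\zeta)=h(0)\zeta(0)+\int h'\zeta .
\]
Let $\Phi_t$ be defined by \eqref{def:Phi} with $V(t,\cdot)$ in place of $V_s$.
Integrations by parts give
\begin{equation}\label{eq:P}
P(1)=1,\qquad P(V)=A_s,\qquad \mu P\Big(\frac1{V-\mu}\Big)=\Phi_t(\mu).
\end{equation}
The last identity can be rewritten as
\begin{equation}\label{eq:Phi}
\Phi_t(\mu)+1=\int\frac{\varphi}{V-\mu}=i\int_0^\infty e^{i\xi\mu}G_t(\xi)\,\dd\xi,
\qquad G_t(\xi)=\int\varphi\,e^{-i\xi V}.
\end{equation}
As $\varphi(0)=0$, two integrations by parts show that
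$|G_t(\xi)|\lesssim\jp\xi^{-2}$. Hence $\Phi_t$ is continuous on
$\{\Im\mu\ge0\}$ and tends to $-1$ at infinity. By dominated convergence,
$\Phi_t\to\Phi$ uniformly on this half-plane as $t\to0$.

Let $\cG$ be the space of functions $F=F_\infty+\tilde F$, with $F_\infty$
constant and $\tilde F\in L^2_4$. Let $\cY$ be the dual of $H^1_{-4}$, all
pairings being bilinear. A function $g$ is identified with the functional
$\zeta\mapsto\int g\zeta$. To $F\in\cG$ we attach
\[
\ip{\ell_F}{\zeta}=F_\infty\zeta(0)-\int(hF-F_\infty)\zeta',\qquad
\|\ell_F\|_\cY\lesssim\|F\|_\cG .
\]

Suppose that $\cL w=F\in L^2(0,T;L^2_x\cG)$, that $w|_{z=0}=0$, and that
$|w(t)|_{2,6}$ is bounded. We have $(Vw-V'\int_0^zw)'=Vw'-V''\int_0^zw$, so
Hardy's inequality $\|\int_z^\infty g\|_4\lesssim\|g\|_5$ shows that
$\pa_tw-\pa_z^2w\in L^2(0,T;L^2_x\cG)$. By parabolic regularity,
\[
\pa_zw\in C([0,T];L^2_xL^2_4)\cap L^2(0,T;L^2_xH^1_4).
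\]
(Solve the variational problem for $\pa_zw$ by Lions' theorem, and use the
uniqueness of bounded solutions of the heat equation.) We take the Fourier
transform in $x$, without changing notation, and set
\[
f=(hw)',\qquad p=|k|A .
\]
Then $A=\int f$, and $\|f\|_n\simeq\|w'\|_n$ for $n\ge1$. Dividing the equation
by $V'$, we find
\[
\pa_t(hw)+ik\int_0^zVf=f'+Bf-ikph+hF,\qquad
Bf=2hV''f+h(V'''-\pa_tV')\int_0^zf,
\]
where $B$ is bounded on $L^2_4$. We multiply by $-\zeta'$, with
$\zeta\in C_c^\infty([0,\infty))$, and integrate. With $\ell=\ell_F$, we obtain
\begin{equation}\label{eq:f}
\ip{\pa_tf}{\zeta}+ik\int Vf\zeta+\int(f'+Bf)\zeta'+ikp\,P(\zeta)=\ip\ell\zeta,
\qquad p=|k|\int f .
\end{equation}
We consider \eqref{eq:f} for general $\ell\in L^2(0,T;\cY)$. Its solutions are
taken in $C([0,T];L^2_4)\cap L^2(0,T;H^1_4\cap L^2_5)$, so that every
$\zeta\in H^1_{-4}$ is allowed. The choice $\zeta=\jp z^8\bar f$ yields
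\begin{equation}\label{eq:energy}
\frac{\dd}{\dd t}\|f\|^2+\|f'\|^2\lesssim\|f\|^2+k^2|p|^2+\|\ell\|_\cY^2
\lesssim\jp k^4\|f\|^2+\|\ell\|_\cY^2 .
\end{equation}
The same holds with any weight $n\ge1$, and the transport term does not
contribute. Truncating $V$ in that term and using Lions' theorem, we see that
\eqref{eq:f} with $\ell=0$ has a solution for every $f(0)\in L^2_5$.

\subsection{Analysis of the reduced resolvent problem}

In this paragraph $t\in[0,1]$ is fixed, $k$ is large and positive, and
\[
\lambda=-ik\mu,\qquad\Im\mu\ge0,\qquad\eps=k^{-1/3},\qquad
\Lambda=|\lambda|+k^{2/3}\lesssim k\jp\mu .
\]
We set
\[
\fa(f,\zeta)=\int(\lambda+ikV)f\zeta+\int f'\zeta',\qquad
\|f\|_{E,n}^2=k^{2/3}\|f\|_n^2+\|f'\|_n^2 .
\]
Equations $\fa(f,\cdot)=\ell$ are tested on $C_c^\infty([0,\infty))$. Let
$\|\cdot\|_{*,n}$ be the norm dual to $\|\cdot\|_{E,-n}$, and
$\|\cdot\|_*=\|\cdot\|_{*,4}$. Note that
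\begin{equation}\label{eq:norms}
\|\ell\|_*\le\|\ell\|_\cY,\qquad\|g\|_{*,n}\le k^{-1/3}\|g\|_n,\qquad
|f(0)|\lesssim k^{-1/6}\|f\|_{E,n}.
\end{equation}
Our aim is the following estimate, in which the pressure $q$ is not prescribed.

\begin{proposition}\label{prop:frozen}
Let $c_0>0$. There are $k_0$ and $C$ such that the following holds whenever
$k\ge k_0$, $\Im\mu\ge0$ and $|\Phi_t(\mu)|\ge c_0$. If $f\in H^1_4$, $q\in\C$
and $\ell\in\cY$ satisfy $\fa(f,\cdot)+ikqP=\ell$, then
\[
\|f\|\le C\Big(k^{-1/4}\|\ell\|_*+\Lambda^{1/4}\Big|\int f\Big|\Big).
\]
\end{proposition}

We need three lemmas. The first two concern the problem without pressure.

\begin{lemma}\label{lem:res}
Let $n\in\R$ and let $k$ be large. If $\|\ell\|_{*,n}<\infty$, the equation
$\fa(f,\cdot)=\ell$ has a unique solution $f=R\ell\in H^1_n$, and
$\|R\ell\|_{E,n}\lesssim\|\ell\|_{*,n}$. Moreover
$\ip{\tilde\ell}{R\ell}=\ip{\ell}{R\tilde\ell}$ if
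$\|\tilde\ell\|_{*,-n}<\infty$.
\end{lemma}

\begin{proof}
Take first $n=0$ and $f\in H^1\cap L^2_{1/2}$. The real part of $\fa(f,\bar f)$
gives $\|f'\|_0^2\le\|\ell\|_{*,0}\|f\|_{E,0}$. Let $\vartheta$ be the function
$(V-\Re\mu)/\eps$ truncated to $[-1,1]$. As $k\eps=\eps^{-2}$, the imaginary part
of $\fa(f,\vartheta\bar f)$ gives
\[
\eps^{-2}\int_{|V-\Re\mu|\ge\eps}|f|^2\lesssim
\eps^{-1}\|f\|_0\|f'\|_0+\|\ell\|_{*,0}\|f\|_{E,0}.
\]
The complementary set has length $O(\eps)$ and
$\|f\|_{L^\infty}^2\le2\|f\|_0\|f'\|_0$, so its contribution obeys the same
bound. The estimate follows.

On $H^1\cap L^2_{1/2}$, the form $e^{-i\pi/4}\fa(f,\bar f)$ is coercive up to a
multiple of $\|f\|_0^2$, and this space embeds compactly in $L^2$. The Fredholm
alternative gives existence. Uniqueness in $H^1$ follows by testing with
$\chi(z/N)\bar f$, where $\chi$ is a cut-off, and letting $N\to\infty$.
Conjugation by $\jp z^n$ changes $\fa(f,\zeta)$ by
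$O(\eps)\|f\|_{E,0}\|\zeta\|_{E,0}$, so a Neumann series gives the case of
general $n$. For the symmetry, test each equation with $\chi(z/N)$ times the
other solution, subtract, and let $N\to\infty$.
\end{proof}

\begin{lemma}\label{lem:smooth}
We have $\|Rg\|_{E,n}\lesssim k^{-1/2}\jp\mu^{-1}\|g\|_{H^1_{n+1}}$. If
$\delta_0$ denotes evaluation at $z=0$, then $\|R\delta_0\|\lesssim\Lambda^{-3/4}$.
\end{lemma}

\begin{proof}
Let $\tilde g=g/(ik(V-\mu-i\eps))$. We have $|V-\mu-i\eps|\ge\eps$,
$\|(V-\mu-i\eps)^{-j}\|_0\lesssim\eps^{1/2-j}$ for $j=1,2$, and
$\|\jp z^ng\|_{L^\infty}\lesssim\|g\|_{H^1_n}$. Hence
$\|\tilde g\|_{E,n}\lesssim k^{-1/2}\|g\|_{H^1_n}$. Furthermore,
\[
\fa(\tilde g,\zeta)-\int g\zeta=-k^{2/3}\int\tilde g\zeta+\int\tilde g'\zeta',
\]
and this functional has $\|\cdot\|_{*,n}$ norm at most $\|\tilde g\|_{E,n}$. By
Lemma~\ref{lem:res}, $\|Rg\|_{E,n}\lesssim k^{-1/2}\|g\|_{H^1_n}$. We apply this
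bound to $Vg$ in the identity
\[
\lambda Rg=g-ikR(Vg)-R\Big(\zeta\mapsto\int g'\zeta'\Big),
\]
and get $k|\mu|\,\|Rg\|_{E,n}\lesssim k^{1/2}\|g\|_{H^1_{n+1}}$. This proves the
first claim.

If $|\lambda|\le k^{2/3}$, Lemma~\ref{lem:res} and \eqref{eq:norms} give
$\|R\delta_0\|\lesssim k^{-1/2}\simeq\Lambda^{-3/4}$. Otherwise, let
$e_\lambda=\lambda^{-1/2}e^{-\sqrt\lambda z}$, where
$\Re\sqrt\lambda\ge|\lambda/2|^{1/2}$. Then
\begin{equation}\label{eq:layer}
\fa(e_\lambda,\cdot)=\delta_0+ikVe_\lambda,\qquad
\|e_\lambda\|\lesssim|\lambda|^{-3/4},\qquad\|Ve_\lambda\|\lesssim|\lambda|^{-5/4},
\end{equation}
so that
$\|R\delta_0\|\lesssim|\lambda|^{-3/4}+k^{1/3}|\lambda|^{-5/4}\lesssim\Lambda^{-3/4}$.
\end{proof}

Let $\zeta_*=R1$. The two lemmas show that
\begin{equation}\label{eq:zeta}
\int R\ell=\ip\ell{\zeta_*},\qquad
\|\zeta_*\|_{E,-4}\lesssim k^{-1/2}\jp\mu^{-1},\qquad
\|\zeta_*\|_{-4}\lesssim k^{-5/6}.
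\end{equation}
The viscous counterpart of $\Phi_t$ is $D=P(\zeta_*)=\int RP$.

\begin{lemma}\label{lem:D}
If $|\Phi_t(\mu)|\ge c_0$ and $k\ge k_0(c_0)$, then $|D|\ge c/\Lambda$, with
$c=c(c_0)>0$.
\end{lemma}

\begin{proof}
Let $L\ge1$ be a constant to be chosen.

\smallskip\noindent
\emph{Case $|\lambda|\ge Lk^{2/3}$.} By \eqref{eq:layer} and \eqref{eq:zeta},
$\lambda^{-1}=\int e_\lambda=\zeta_*(0)+O(k^{1/6}|\lambda|^{-5/4})$. Thus
$\lambda\zeta_*(0)=1+O(L^{-1/4})$. Next, $\fa(\zeta_*,h')=\int h'=1-h(0)$, and
$\int\zeta_*'h''=O(k^{-1/2})$. Therefore
\begin{equation}\label{eq:D}
\lambda D=1-ik\int\varphi\zeta_*+O(L^{-1/4}+k^{-1/2}).
\end{equation}
To compute the integral, we approximate $ik\zeta_*$ across the critical layer.
The function
\[
S(y)=i\int_0^\infty e^{-i\xi y-\xi^3/3}\,\dd\xi
\]
solves $yS+iS''=1$. Integrations by parts give
$|S^{(j)}(y)|\lesssim\jp y^{-1-j}$ for $\Im y\le0$. Define $z_c$ by
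$V(z_c)=\max(\Re\mu,0)$, and set
\[
\eps_1=\big(V'(z_c)^2/k\big)^{1/3}\simeq\eps,\qquad y=\frac{V-\mu}{\eps_1},\qquad
\psi=\eps_1^{-1}S(y).
\]
Then $\fa(\psi,\cdot)=ik(1+r)-\psi'(0)\delta_0$, where
\[
r=i\Big(\frac{V'^2}{V'(z_c)^2}-1\Big)S''(y)+\frac{iV''}{k\eps_1^2}S'(y).
\]
Since $|z-z_c|\lesssim|V-\mu|$, we have $|r|\lesssim\eps\jp y^{-2}$ and
$\|r\|_0\lesssim k^{-1/2}$. Also $|\psi'(0)|\lesssim|\mu|^{-2}\le L^{-2}k^{2/3}$.
By Lemma~\ref{lem:smooth} and \eqref{eq:norms},
$\|R\varphi\|_0\lesssim k^{-5/6}$ and $|R\varphi(0)|\lesssim k^{-2/3}$. The
symmetry of $R$ now gives
\[
\int\varphi\psi-ik\int\varphi\zeta_*=ik\int r\,R\varphi-\psi'(0)\,R\varphi(0)
=O(k^{-1/3}+L^{-2}).
\]
On the other hand, by \eqref{eq:Phi} and the decay of $G_t$,
\[
\int\varphi\psi=i\int_0^\infty e^{i\xi\mu-(\eps_1\xi)^3/3}G_t(\xi)\,\dd\xi
=\Phi_t(\mu)+1+O(\eps).
\]
So \eqref{eq:D} becomes $\lambda D=-\Phi_t(\mu)+O(L^{-1/4}+k^{-1/3})$. We fix $L$
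so large that $|\lambda D|\ge c_0/2$ for large $k$.

\smallskip\noindent
\emph{Case $|\lambda|\le Lk^{2/3}$.} We now take $\eps_1=(V'(0)^2/k)^{1/3}$ and
\[
g=\Ai\big(e^{i\pi/6}(V-\mu)/\eps_1\big),\qquad\eta=-e^{i\pi/6}\mu/\eps_1 .
\]
The point $\eta$ stays in a compact part of the closed sector
$-5\pi/6\le\arg\eta\le\pi/6$, and $g$ decays exponentially on the scale $\eps$.
By the Airy equation and $|V'(z)^2-V'(0)^2|\lesssim z$, we have
$\fa(g,\cdot)=\tilde r-g'(0)\delta_0$ with
$|\tilde r|\lesssim\eps^{-1}e^{-z/\eps}$. Hence, by \eqref{eq:zeta},
\[
-g'(0)\zeta_*(0)=\int g+O(\eps^2)
=\eps_1h(0)e^{-i\pi/6}\int_\eta^{+\infty}\Ai+O(\eps^2).
\]
We use a theorem of Wasow \cite{Wa}, also quoted in \cite[Appendix A]{DGV}:
\emph{the function $\eta\mapsto\int_\eta^{+\infty}\Ai$ does not vanish for
$|\arg\eta|\le5\pi/6$.} Its value at $0$ is $1/3$. Since
$|g'(0)|\lesssim\eps^{-1}$, we obtain $|\zeta_*(0)|\gtrsim k^{-2/3}$. Finally
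$D=h(0)\zeta_*(0)+O(k^{-5/6})$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:frozen}]
We have $f=R\ell-ikq\,RP$, and therefore $ikqD=\ip\ell{\zeta_*}-\int f$. By
Lemma~\ref{lem:smooth},
\[
\|RP\|\lesssim\Lambda^{-3/4}+k^{-5/6}\jp\mu^{-1}
\lesssim\Lambda^{-3/4}+k^{1/6}\Lambda^{-1}\lesssim\Lambda^{-3/4}.
\]
With Lemma~\ref{lem:D} and \eqref{eq:zeta}, we find
\[
\|f\|\lesssim k^{-1/3}\|\ell\|_*
+\Lambda^{1/4}\Big(k^{-1/2}\jp\mu^{-1}\|\ell\|_*+\Big|\int f\Big|\Big).
\]
It remains to use $\Lambda\lesssim k\jp\mu$.
\end{proof}

\section{Persistence of the instability in the nonlinear system}\label{sec:nonlin}

\subsection{Carleman estimate}

Given $\gamma>0$, triple bars denote norms in
$L^2((0,T),e^{-2\gamma t}\dd t)$. They are built on $\|\cdot\|$ for $f$, on the
modulus for scalars, and on $\|\cdot\|_*$ or $\|\cdot\|_\cY$ for sources. We
assume $T\le1$, except in setting (B), where $T$ is arbitrary.

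\begin{proposition}\label{prop:carleman}
Let $c_0>0$. There are $k_0,\gamma_0\ge1$ with the following property. Let
$k\in\R$ and $\gamma\ge\gamma_0$. If $|k|\ge k_0$, assume that
\begin{equation}\label{eq:line}
|\Phi_t(\mu)|\ge c_0\quad\text{whenever }t\in[0,T]\text{ and }\Im\mu=\gamma/|k|.
\end{equation}
Then every solution of \eqref{eq:f} with $f(0)\in L^2_5$ and $f(T)=0$ satisfies
\begin{equation}\label{eq:C1}
\sup_{[0,T]}e^{-\gamma t}\|f(t)\|+\tn f\lesssim
\jp k^2\tn\ell_\cY+\jp k^4\|f(0)\|.
\end{equation}
If $k\ge k_0$, one has more precisely
\begin{equation}\label{eq:C2}
\tn f+\tn p\lesssim\Big(k^{-1/4}+\frac{k^{1/3}}\gamma\Big)\tn\ell_*
+\frac k\gamma\tn{\ip\ell1}+k^3\|f(0)\|.
\end{equation}
The implied constants depend only on $V$, $c_0$ and $\min(T,1)$.
\end{proposition}

\begin{proof}
For $|k|\le k_0$, the bound \eqref{eq:C1} follows from \eqref{eq:energy} if
$\gamma_0\gg k_0^4$. For $k\ge k_0$, it follows from \eqref{eq:C2} and the first
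inequality in \eqref{eq:energy}. Negative $k$ are handled by complex conjugation.
So we only have to prove \eqref{eq:C2}.

We may assume that $f(0)=0$. Indeed, let $f^0$ solve \eqref{eq:f} with $\ell=0$
and datum $f(0)$. By \eqref{eq:energy}, $\|f^0(t)\|\lesssim\|f(0)\|$ for
$t\le t_k=k^{-4}\min(T,1)$. We subtract $\chi_0(t/t_k)f^0$ from $f$, where
$\chi_0\in C_c^\infty([0,1))$ equals $1$ near $0$. This changes $\ell$ by
$O(k^2\|f(0)\|)$ in $\tn\cdot_\cY$, which accounts for the last term of
\eqref{eq:C2}.

We now multiply $f$, $A$, $p$ and $\ell$ by $e^{-\gamma t}$ and extend them by
zero. Then \eqref{eq:f} holds for $t\in\R$ with $\pa_t+\gamma$ in place of
$\pa_t$, and triple bars are plain $L^2(\R)$ norms. A hat denotes the Fourier
transform in time, under which $\pa_t+\gamma$ becomes $\lambda\in\gamma+i\R$.
Note that $\lambda=-ik\mu$ with $\Im\mu=\gamma/k$. The moments $m_j=\int V^jf$
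satisfy $|m_j|\lesssim\|f\|$ for $j\le3$. We test the equation with $1$, $V$ and
$V^2$, integrate the diffusion term by parts and use \eqref{eq:P}:
\begin{align}
(\pa_t+\gamma)A+ik^2A+ikm_1&=\ip\ell1,\label{m0}\\
(\pa_t+\gamma)m_1+ik^2A_sA&=-ikm_2+V'(t,0)f(t,0)+O\big(\|f\|+k^{1/3}\|\ell\|_*\big),\label{m1}\\
(\pa_t+\gamma)m_2&=O\big(k\|f\|+k|p|+k^{1/3}\|\ell\|_*\big).\label{m2}
\end{align}

\smallskip\noindent
\emph{Estimate of $f$ in terms of $p$.} Choose smooth real functions $\chi_j(t)$
with $\sum\chi_j^2=1$ and $|\pa_t\chi_j|\lesssim k^{1/2}$, supported in intervals
of length $O(k^{-1/2})$ with bounded overlap. For each support that meets
$[0,T]$, pick a point $t_j$ of the intersection. The function $f_j=\chi_jf$
solves the equation with coefficients frozen at $t_j$, without the term $B$, and
with the pressure
\[
q_j=\beta_j\chi_jp,\qquad\beta_j(t)=h(t,0)/h(t_j,0).
\]
The factor $\beta_j$ cancels the error at $z=0$, and the source is
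\[
\ip{\ell_j}\zeta=\chi_j\ip\ell\zeta-\chi_j\int(Bf)\zeta'
+\int\Big[(\pa_t\chi_j)f-ik\chi_j\big(V-V(t_j)\big)f
-ik\chi_jp\,\big(h'-\beta_jh'(t_j)\big)\Big]\zeta .
\]
By \eqref{eq:V} and \eqref{eq:norms},
$\|\ell_j\|_*\lesssim\|\ell\|_*+k^{1/6}(\|f\|+|p|)$. We apply
Proposition~\ref{prop:frozen} to $\hat f_j(\lambda)$, use
$\Lambda^{1/4}\lesssim k^{1/2}+k^{-3/2}|\lambda|$ and Plancherel's theorem, and
sum the squares over $j$:
\[
\tn f\lesssim k^{-1/4}\tn\ell_*+k^{-1/12}\big(\tn f+\tn p\big)
+k^{1/2}\tn A+k^{-3/2}\tn{(\pa_t+\gamma)A}.
\]
By $p=kA$ and \eqref{m0}, the last two terms are
$O\big(k^{-1/2}(\tn f+\tn p+\tn\ell_*)\big)$. For large $k$, it follows that
\begin{equation}\label{eq:I}
\tn f\lesssim k^{-1/4}\tn\ell_*+k^{-1/12}\tn p .
\end{equation}

\smallskip\noindent
\emph{Estimate of $p$ in terms of $f$.} Let
$\cR=\{\lambda\in\gamma+i\R:\ |\lambda+ik^2|\le k^2/2\}$ be the zone of the
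Benjamin--Ono waves. Outside of $\cR$, equation \eqref{m0} gives directly
\begin{equation}\label{eq:off}
\|\hat p\|_{L^2(\cR^c)}\lesssim\tn f+k^{-2/3}\tn\ell_* .
\end{equation}
In $\cR$ we have $|\lambda|\simeq k^2$. Let $\Theta$ be the right-hand side of
\eqref{m1}. We claim that
\begin{equation}\label{eq:Theta}
\|\hat\Theta\|_{L^2(\cR)}\lesssim\tn f+\tn p+k^{1/3}\tn\ell_* .
\end{equation}
For the term $km_2$, this follows from \eqref{m2}. For the trace, let
$g=V'(t,0)f$. It satisfies
\[
\ip{(\pa_t+\gamma)g}\zeta+\int g'\zeta'
=\ip{\tilde\ell}\zeta-ik\int Vg\zeta-ikV'(t,0)\,p\,P_t(\zeta),\qquad
\|\tilde\ell\|_*\lesssim\|\ell\|_*+\|f\| .
\]
We take the Fourier transform of this identity between functionals, and then
evaluate at $\zeta=e^{-\sqrt\lambda z}$. The left-hand side is
$\sqrt\lambda\,\hat g(\lambda,0)$. In $\cR$ we have $\zeta(0)=1$,
$\|\zeta\|_0\lesssim k^{-1/2}$ and $\|\zeta\|_{E,-4}\lesssim k^{1/2}$. By
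Plancherel's theorem,
\[
k\|\hat g(\cdot,0)\|_{L^2(\cR)}\lesssim k^{1/2}\big(\tn\ell_*+\tn f\big)+k\tn p ,
\]
and \eqref{eq:Theta} is proved. Eliminating $\hat m_1$ between \eqref{m0} and
\eqref{m1}, we get
\[
\Big(\lambda+ik^2+\frac{k^3A_s}\lambda\Big)\hat A
=\widehat{\ip\ell1}-\frac{ik}\lambda\hat\Theta .
\]
The bracket has real part $\gamma(1+k^3A_s|\lambda|^{-2})\ge\gamma/2$ in $\cR$,
for large $k$. Hence
\[
\gamma\|\hat p\|_{L^2(\cR)}\lesssim k\tn{\ip\ell1}+\tn f+\tn p+k^{1/3}\tn\ell_* .
\]
Together with \eqref{eq:off}, this gives for $\gamma_0$ large
\[
\tn p\lesssim\tn f+\frac k\gamma\tn{\ip\ell1}
+\Big(k^{-2/3}+\frac{k^{1/3}}\gamma\Big)\tn\ell_* .
\]
Combining with \eqref{eq:I} and taking $k_0$ large, we obtain \eqref{eq:C2}.
\end{proof}

\subsection{Conclusion}

We now prove Theorem~\ref{thm:main}. Part (i) follows from (ii) by taking a
sequence of times $T\to0$. Since $\Phi$ vanishes neither on $\R$ nor at infinity,
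it has finitely many zeroes. Let $\Sigma\subset(0,\sigma]$ be the set of their
imaginary parts, and let $\mu_0$ be a zero with $\Im\mu_0=\sigma$. Increasing $s$
if necessary, we assume that $s\notin\Sigma$. We fix $0<d\le\dist(s,\Sigma)$ such
that
\begin{equation}\label{eq:gap}
\text{every interval }[a,6a/5],\ a>0,\text{ contains a point at distance at least $d$ from }\Sigma.
\end{equation}
Any $d<\min\Sigma/(20\,\#\Sigma)$ has this property: take the point $a$ if
$a\le\frac12\min\Sigma$, and compare lengths otherwise. As $\Phi_t\to\Phi$
uniformly, there are $c_0>0$ and $T_0\in(0,1]$ such that
\begin{equation}\label{eq:T0}
|\Phi_t(\mu)|\ge c_0\quad\text{if }t\le T_0,\quad\Im\mu\ge0,\quad\dist(\Im\mu,\Sigma)\ge d .
\end{equation}
Given $\rho/s<T\le T_0$, we choose $T_1<T$ and $\rho_1$ with $\rho<\rho_1<sT_1$.

The functions $1$, $V_s$ and $\Im(V_s-\mu_0)^{-1}$ are linearly independent. So
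there is a real $f_0\in C_c^\infty(0,\infty)$ with
\begin{equation}\label{eq:f0}
\int f_0=\int V_sf_0=0,\qquad\int\frac{f_0}{V_s-\mu_0}\ne0 .
\end{equation}
Let $b\neq0$ be a real Schwartz function with $\hat b$ supported in $[-1,1]$. We
define the wave packets
\[
W_K(x,z)=\alpha\,b(x)\cos(Kx)\,V_s'(z)\int_0^zf_0,\qquad\alpha=e^{-\rho_1K}.
\]
They have compact support in $z\in(0,\infty)$, and
$\|W_K\|_X\lesssim K^{12}e^{\varpi(K+1)-\rho_1K}$. Thus
\begin{equation}\label{eq:small}
\liminf_{K\to\infty}\|W_K\|_X=0 .
\end{equation}

\begin{proposition}\label{prop:obstruction}
Let $M>0$. If $K$ is large enough, there is no $w$, vanishing at $z=0$, such
that
\[
\operatorname*{ess\,sup}_{[0,T]}|w(t)|_{12,8}\le M,\qquad
\|\cL w-Q(w)\|_{L^2(0,T;H^2_x\cG)}\le\alpha^2,\qquad
|w(0)-W_K|_{4,4}\le\alpha^2 .
\]
\end{proposition}

We shall use the following bound on $Q$. By Hardy's inequality, both $w_1w_2$ and
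$w_1'\int_0^zw_2$ are bounded in $\cG$ by $C\|w_1'\|_5\|w_2'\|_5$ when
$w_1(0)=w_2(0)=0$. The product rule in $H^2(\R)$ and H\"older's inequality give
\begin{equation}\label{eq:Q}
\|Q(w)\|_{H^2_x\cG}\lesssim|w|_{3,5}^2\le|w|_{0,4}^{3/2}\,|w|_{12,8}^{1/2}.
\end{equation}
Let us first deduce the theorem from the proposition.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal S_M$ be the set of $w_0\in X$ that have a solution on $[0,T]$ with
$|w(t)|_{12,8}\le M$. It is enough to show that each $\mathcal S_M$ is nowhere
dense.

Let $\theta\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$, and let
$\theta_j(x)=\theta(2^{-j}(x-x_0))$ for $j\ge1$ and $x_0\in\R$. If $w$ is a
solution bounded by $M$, then $|\theta_jw|_{12,8}\le C_\theta M$ and
\begin{align*}
\cL(\theta_jw)-Q(\theta_jw)={}&\theta_j(1-\theta_j)Q(w)+\big[\pa_x|\pa_x|,\theta_j\big]A\\
&+(\pa_x\theta_j)\Big(Vw-V'\int_0^zw+\theta_jw^2-\theta_j\pa_zw\int_0^zw\Big).
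\end{align*}
The second line is bounded in $H^2_x\cG$ by $C_M2^{-j}$. So is the commutator,
because the inequality $\big|k|k|-l|l|\big|\le|k-l|(|k|+|l|)$ bounds its $H^2$
norm by $C\|A\|_{H^3}\int_\R|l|\jp l^3|\hat\theta_j(l)|\,\dd l$. The functions
$\theta_j(1-\theta_j)$ have disjoint supports and are bounded in $C^2$. Hence, by
\eqref{eq:Q} and the pigeonhole principle, for every $J$ there is $j\in[J,2J]$
with
\begin{equation}\label{eq:loc}
\|\cL(\theta_jw)-Q(\theta_jw)\|_{L^2(0,T;H^2_x\cG)}\le C_MJ^{-1/2}.
\end{equation}
Here $j$ may depend on $w$ and $x_0$, but $C_M$ does not.

Consider an open ball of $X$, with centre $w_*$. By \eqref{eq:small}, we can
choose $K$ such that $\|W_K\|_X$ is smaller than its radius and
Proposition~\ref{prop:obstruction} applies with the bound $C_\theta M$. Next, we
choose $J$ such that $C_MJ^{-1/2}\le\alpha^2$ and
$|(1-\theta(2^{-j}\cdot))W_K|_{4,4}\le\alpha^2/3$ for $j\ge J$. Finally, we
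choose $x_0$ so large that $|\theta_jw_*|_{4,4}\le\alpha^2/3$ for $J\le j\le2J$.
Then every $w_0$ close enough in $X$ to $w_*+W_K(\cdot-x_0)$ satisfies
\[
|\theta_jw_0-W_K(\cdot-x_0)|_{4,4}\le\alpha^2,\qquad J\le j\le2J .
\]
By \eqref{eq:loc}, translation invariance and
Proposition~\ref{prop:obstruction}, no such $w_0$ lies in $\mathcal S_M$. So our
ball contains a ball disjoint from $\mathcal S_M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:obstruction}]
Assume that $w$ exists. The constants below may depend on $M$ and on the
parameters fixed above, but not on $K$. Let $\chi(t)$ equal $1$ on $[0,T_1]$ and
vanish near $T$, and let $f=\chi\,(hw)'$. Its Fourier modes $f_k$ vanish at
$t=T$ and solve \eqref{eq:f}, with the sources $\ell_k$ given by
\[
\ell=\ell^1+\ell^2,\qquad\ell^1=\chi\,\ell_{Q(w)}+(\pa_t\chi)(hw)',\qquad
\ell^2=\chi\,\ell_{\cL w-Q(w)} .
\]
Let $\delta(t)=\|f(t)\|_{L^2_xL^2_4}$, which is continuous, and
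$\nu(t)=\|\ell^1(t)\|_{H^2_x\cY}$. By the hypotheses and \eqref{eq:Q},
\begin{equation}\label{eq:nu}
\nu\lesssim\delta^{3/2}\text{ on }[0,T_1],\quad
\nu\lesssim1\text{ on }[0,T],\quad
\|\ell^2\|_{L^2_tH^2_x\cY}\lesssim\alpha^2,\quad
\|f(0)\|_{H^4_xL^2_4}\lesssim K^4\alpha .
\end{equation}

\smallskip\noindent
\emph{The solution stays exponentially small.} Define $\Gamma\simeq K$ by
$e^{\Gamma T_1}=\alpha^{-4/5}$, and let
\[
N(\tau)=\sup_{0\le t\le\tau}e^{\Gamma(\tau-t)}\delta(t),\qquad0\le\tau\le T_1 .
\]
By \eqref{eq:gap} and \eqref{eq:T0}, for each $k\in\R$ there is
$\gamma_k\in[\Gamma,6\Gamma/5]$ to which Proposition~\ref{prop:carleman} applies.
We multiply \eqref{eq:C1} by $e^{\gamma_k\tau}$. For $t\le\tau$, the weight
$e^{\gamma_k(\tau-t)}$ lies between $e^{\Gamma(\tau-t)}$ and
$e^{6\Gamma(\tau-t)/5}$. For $t\ge\tau$, it is at most $e^{-\Gamma(t-\tau)}$.
After these replacements $\gamma_k$ no longer appears. Taking the $L^2$ norm in
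$k$, we find
\[
N(\tau)\lesssim\alpha^{-24/25}K^4\alpha
+\big\|e^{6\Gamma(\tau-t)/5}\nu\big\|_{L^2(0,\tau)}
+\big\|e^{-\Gamma(t-\tau)}\nu\big\|_{L^2(\tau,T)} .
\]
Since $6/5<3/2$, the bounds \eqref{eq:nu} give
\[
N(\tau)\le C\big(K^4\alpha^{1/25}+N(\tau)^{3/2}+\Gamma^{-1/2}\big).
\]
The function $N$ is continuous and $N(0)\lesssim K^4\alpha$. For large $K$, a
continuity argument therefore yields $N(T_1)\le1$. It follows that
$\nu(t)\lesssim\alpha^{\frac65(1-t/T_1)}$ on $[0,T_1]$. The logarithm of
$e^{-sKt}\alpha^{\frac65(1-t/T_1)}$ is affine in $t$, hence largest at an end
point. Using $\nu\lesssim1$ on $[T_1,T]$, we conclude that
\begin{equation}\label{eq:source}
\|e^{-sKt}\ell\|_{L^2(0,T;L^2_x\cY)}\lesssim\alpha^{6/5}+e^{-sKT_1}.
\end{equation}

\smallskip\noindent
\emph{The unstable mode.} Let $k\in[K-1,K+1]$ and $\gamma=sk$, so that
\eqref{eq:line} holds by \eqref{eq:T0}. We write $f_k(0)=c_kf_0+r_k$, with
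$c_k=\frac\alpha2\hat b(k-K)$. In $L^2(K-1,K+1)$, the function $c_k$ has norm
comparable to $\alpha$, and $\|r_k\|$ has norm $O(\alpha^2)$.

The function $g=c_k\chi_0(kt)f_0$ has zero pressure, since $\int f_0=0$. It
solves \eqref{eq:f} with a source $\ell^0$ supported in $\{t\le1/k\}$. By
\eqref{eq:norms} and \eqref{eq:f0},
\[
\|\ell^0\|_*\lesssim k^{2/3}|c_k|,\qquad
|\ip{\ell^0}1|=\Big|k\int(V-V_s)g\Big|\lesssim|c_k| .
\]
Hence $\tn{\ell^0}_*\lesssim k^{1/6}|c_k|$ and
$\tn{\ip{\ell^0}1}+\tn g\lesssim k^{-1/2}|c_k|$. Applying \eqref{eq:C2} to
$f_k-g$, we obtain
\begin{equation}\label{eq:fk}
\tn{f_k}+\tn{p_k}\lesssim k^{-1/12}|c_k|+k^3\big(\|r_k\|+\tn{\ell_k}_\cY\big).
\end{equation}
We now test \eqref{eq:f} with an approximate adjoint mode,
\[
\zeta=\zeta_0+\zeta_0'(0)\,k^{-2/3}e^{-k^{2/3}z},\qquad\zeta_0=\frac1{V_s-\mu_0}.
\]
It is bounded in $H^1(\R_+)$ and satisfies
\[
\zeta'(0)=0,\qquad\|\zeta''\|_0\lesssim k^{1/3},\qquad
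\|(V-\mu_0)\zeta-1\|_0\lesssim t+k^{-1},\qquad|P_t(\zeta)|\lesssim t+k^{-2/3}.
\]
The last bound holds because $P_0(\zeta_0)=\Phi(\mu_0)/\mu_0=0$, by
\eqref{eq:P}. Let $I(t)=\int f_k\zeta$. Recalling that $k\int f_k=p_k$, we find
\[
|\pa_tI+ik\mu_0I|\lesssim(k^{1/3}+kt)\big(\|f_k\|+|p_k|\big)+\|\ell_k\|_\cY .
\]
We multiply by $e^{ik\mu_0t}$, whose modulus is $e^{-\sigma kt}$, and integrate
over $[0,T]$. Since $I(T)=0$ and $\sigma>s$, the Cauchy--Schwarz inequality and
\eqref{eq:fk} give
\[
|I(0)|\lesssim k^{-1/6}\big(\tn{f_k}+\tn{p_k}\big)+\tn{\ell_k}_\cY
\lesssim k^{-1/4}|c_k|+k^3\big(\|r_k\|+\tn{\ell_k}_\cY\big).
\]
By \eqref{eq:f0}, we also have $|c_k|\lesssim|I(0)|+\|r_k\|$ for large $k$. So
$|c_k|\lesssim k^3(\|r_k\|+\tn{\ell_k}_\cY)$. We take the norm in $L^2(K-1,K+1)$
and use \eqref{eq:source}:
\[
\alpha\lesssim K^3\big(\alpha^{6/5}+e^{-sKT_1}\big).
\]
As $\alpha=e^{-\rho_1K}$ with $0<\rho_1<sT_1$, this is false for large $K$.
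\end{proof}

\section{Examples of instabilities}\label{sec:examples}

We show that the profiles of Theorem~\ref{thm:main} approximate every profile.
It is convenient to describe $V_s$ by $H=(V_s^{-1})'$. Profiles correspond
exactly to smooth positive functions $H$ on $[0,\infty)$ with $H-1$ in the
Schwartz class, and $V_s''(0)=0$ means $H'(0)=0$. Formula \eqref{eq:Phi} becomes
affine in $H$:
\begin{equation}\label{eq:H}
\Phi(\mu)=-1+\int_0^\infty\frac{uH'(u)}{u-\mu}\,\dd u .
\end{equation}
By the Plemelj formula, by \eqref{def:Phi} and by $\Phi(0)=-H(0)$, we have
\begin{equation}\label{eq:real}
\Im\Phi(a)=\pi aH'(a)\quad\text{for }a>0,\qquad\Phi(a)<0\quad\text{for }a\le0 .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor}]
\emph{Creating an unstable zero.} The real and imaginary parts of $(y-i)^{-2}$
are linearly independent functions of $y\in\R$. So there is a real
$\theta\in C_c^\infty(\R)$, not identically zero, with
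$\int_\R\theta(y)(y-i)^{-2}\dd y=-\Phi(1)$. For small $\eta>0$, let
\[
H_\eta(u)=H(u)+\eta\,\theta\Big(\frac{u-1}\eta\Big),
\]
and let $V_\eta$ and $\Phi_\eta$ be the associated profile and spectral function.
By \eqref{eq:H},
\[
\Phi_\eta(1+\eta\kappa)\longrightarrow\Phi(1)+\int_\R\frac{\theta'(y)}{y-\kappa}\,\dd y
\qquad(\eta\to0),
\]
locally uniformly in $\{\Im\kappa>0\}$. The limit vanishes at $\kappa=i$. It is
not constant, since $\theta'\ne0$ is real. By Hurwitz's theorem, $\Phi_\eta$ has
a zero in $\{\Im\mu>0\}$ for small $\eta$. Moreover $V_\eta\to V_s$ uniformly,
$V_\eta'=1/H_\eta(V_\eta)$ and $V_\eta''=-(H_\eta'/H_\eta^3)(V_\eta)$. Dominated
convergence gives $V_\eta'-V_s'\to0$ in every $H^1_n$.

\smallskip\noindent
\emph{Removing the real zeroes.} Let now $H$ be such that $\Phi$ has a zero in
$\{\Im\mu>0\}$. For small real $\eta_1,\eta_2$, set
\[
H_1=H-\eta_1(1+u)e^{-u},\qquad H_2=1+(1+\eta_2)(H_1-1),
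\]
with spectral functions $\Phi^{(1)}$ and $\Phi^{(2)}$. We have
$H_1'=H'+\eta_1ue^{-u}$. Sard's theorem, applied to $H'e^u/u$, shows that for
almost every $\eta_1$ the zeroes of $H_1'$ in $(0,\infty)$ are isolated, hence
countable. By \eqref{eq:H} and \eqref{eq:real}, a real zero $a$ of $\Phi^{(2)}$
must be one of them, and must satisfy $(1+\eta_2)(\Phi^{(1)}(a)+1)=1$. So
$\Phi^{(2)}$ has no real zero, except for countably many $\eta_2$. The unstable
zero persists by Hurwitz's theorem. As $\eta_1,\eta_2\to0$, the change in $H$,
and hence in the derivative of the profile, tends to zero in the Schwartz class.

All these modifications preserve the condition $H'(0)=0$. We thus obtain
profiles $V_j$ that converge as stated and satisfy the hypotheses of
Theorem~\ref{thm:main} in setting (A). By Baire's theorem, each of them admits a
datum $w_j$ without solution such that $\|w_j\|_X\le1/j$.
\end{proof}

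\appendix
\section{Stability when $\Phi$ has no zero}\label{app}

We prove Theorem~\ref{thm:lin}. If $V_s(z)=z$, then $\Phi=-1$. If $V_s''$ does
not vanish on $(0,\infty)$, then $H'$ has a strict sign there. In that case
\eqref{eq:H} gives $\Im\Phi(\mu)\neq0$ for $\Im\mu>0$, and \eqref{eq:real}
excludes real zeroes. This proves the last assertion.

Assume now that $\Phi$ has no zero in $\{\Im\mu\ge0\}$. Then $|\Phi|\ge c_0>0$
there, so Proposition~\ref{prop:carleman} applies for all $k$ and all
$\gamma\ge\gamma_0$, with a constant $C$ independent of $T\ge1$. Using a cut-off
on $[T-1,T]$ and letting $T\to\infty$, we see that \eqref{eq:C1} holds on
$(0,\infty)$ for every solution such that
$e^{-\gamma t}\|f(t)\|\in L^2(\R_+)$.

Let $f$ solve \eqref{eq:f} with $\ell=0$ and $f(0)\in L^2_5$. By
\eqref{eq:energy}, it has this integrability for $\gamma\gg\jp k^4$. Suppose it
has it for $\gamma+\eta$, where $\gamma\ge\gamma_0$ and
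$\eta=(2C\jp k^2)^{-1}$. For $\tau>0$, the function $g=e^{-\eta(t-\tau)_+}f$
solves \eqref{eq:f} with source $-\eta\mathbf 1_{t>\tau}\,g$. Estimate
\eqref{eq:C1} with the weight $\gamma$ gives $\tn g\le2C\jp k^4\|f(0)\|$. Letting
$\tau\to\infty$, we get the integrability for $\gamma$. After finitely many steps
we reach $\gamma_0$, and \eqref{eq:C1} yields
\[
\|f(t)\|\le C\jp k^4e^{\gamma_0t}\|f(0)\| .
\]
By density, this extends to $f(0)\in L^2_4$. We set $w=V_s'\int_0^zf$, reverse
the computation of Section~\ref{sec:reduction} and apply Plancherel's theorem in
$x$. This gives a solution of $\cL w=0$ with the stated bound. Uniqueness follows
from the same reduction and from \eqref{eq:energy}, both written with the weight
$\jp z^2$ in place of $\jp z^4$. \qed

{\small
\begin{thebibliography}{99}

\bibitem{AWXY} R. Alexandre, Y.-G. Wang, C.-J. Xu and T. Yang,
\emph{Well-posedness of the Prandtl equation in Sobolev spaces},
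J. Amer. Math. Soc., 28 (2015), pp.~745--784.

\bibitem{CLWZ} Q. Chen, T. Li, D. Wei and Z. Zhang,
\emph{Transition threshold for the 2-D Couette flow in a finite channel},
Arch. Ration. Mech. Anal., 238 (2020), pp.~125--183.

\bibitem{DK} F. De Anna and J. Kortum,
\emph{Hadamard ill-posedness of the linearised Prandtl equations in Gevrey spaces},
arXiv:2606.13542 (2026).

\bibitem{DGV} H. Dietert and D. G\'erard-Varet,
\emph{On the ill-posedness of the triple deck model},
SIAM J. Math. Anal., 54 (2022); arXiv:2105.02053.

\bibitem{DR} P. G. Drazin and W. H. Reid,
\emph{Hydrodynamic Stability}, Cambridge University Press, 2nd ed., 2004.

\bibitem{GD} D. G\'erard-Varet and E. Dormy,
\emph{On the ill-posedness of the Prandtl equation},
J. Amer. Math. Soc., 23 (2010), pp.~591--609.

\bibitem{GIM} D. G\'erard-Varet, S. Iyer and Y. Maekawa,
\emph{Improved well-posedness for the Triple-Deck and related models via concavity},
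J. Math. Fluid Mech., 25 (2023); arXiv:2205.15829.

\bibitem{GN} D. G\'erard-Varet and T. Nguyen,
\emph{Remarks on the ill-posedness of the Prandtl equation},
Asymptot. Anal., 77 (2012), pp.~71--88.

\bibitem{GS} Y. Guo and W. A. Strauss,
\emph{Instability of periodic BGK equilibria},
Comm. Pure Appl. Math., 48 (1995), pp.~861--894.

\bibitem{HN} D. Han-Kwan and T. Nguyen,
\emph{Ill-posedness of the hydrostatic Euler and singular Vlasov equations},
Arch. Ration. Mech. Anal., 221 (2016), pp.~1317--1344.

\bibitem{HR} D. Han-Kwan and F. Rousset,
\emph{Quasineutral limit for Vlasov--Poisson with Penrose stable data},
Ann. Sci. \'Ec. Norm. Sup\'er., 49 (2016), pp.~1445--1495.

\bibitem{IV} S. Iyer and V. Vicol,
\emph{Real analytic local well-posedness for the Triple Deck},
Comm. Pure Appl. Math., 74 (2021), pp.~1641--1684.

\bibitem{Jo} F. John,
\emph{Continuous dependence on data for solutions of partial differential
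equations with a prescribed bound},
Comm. Pure Appl. Math., 13 (1960), pp.~551--585.

\bibitem{LMX} N. Lerner, Y. Morimoto and C.-J. Xu,
\emph{Instability of the Cauchy--Kovalevskaya solution for a class of nonlinear systems},
Amer. J. Math., 132 (2010), pp.~99--123.

\bibitem{LZ} Z. Lin and C. Zeng,
\emph{Inviscid dynamical structures near Couette flow},
Arch. Ration. Mech. Anal., 200 (2011), pp.~1075--1097.

\bibitem{MW} N. Masmoudi and T. K. Wong,
\emph{Local-in-time existence and uniqueness of solutions to the Prandtl
equations by energy methods},
Comm. Pure Appl. Math., 68 (2015), pp.~1683--1741.

\bibitem{Me} G. M\'etivier,
\emph{Remarks on the well-posedness of the nonlinear Cauchy problem},
Contemp. Math., 368 (2005), pp.~337--356.

\bibitem{TC} O. R. Tutty and S. J. Cowley,
\emph{On the stability and the numerical solution of the unsteady interactive
boundary-layer equation},
J. Fluid Mech., 168 (1986), pp.~431--456.

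\bibitem{Wa} W. Wasow,
\emph{On small disturbances of plane Couette flow},
J. Res. Nat. Bur. Standards, 51 (1953), pp.~195--202.

\end{thebibliography}
}
\end{document}
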